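\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P^\infty}

\title[Cellularization and cyclic groups]{Cellularization of classifying spaces and representations of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores and Scherer proved that the $B\Z/p$-cellularization of the
classifying space of a finite group has infinitely many non-trivial
homotopy groups, unless it is the classifying space of a finite
$p$-group. We give a short proof which starts from the definition of
cellularization and uses only classical homotopy theory. Levi's
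theorem on completed classifying spaces is replaced by two elementary
facts about cyclic groups. The same argument gives their second
dichotomy, on $p$-torsion, and, with Miller's theorem, their examples
in which $p$-torsion occurs.
\end{abstract}

\maketitle

\section*{Introduction}

The cellularization functor $CW_A$, developed by Dror Farjoun
\cite{Farjoun} and Chach\'olski \cite{Chacholski}, retains the part of
a space that can be assembled from a fixed pointed space $A$. Take
$A=B\Z/p$ and let $G$ be a finite group. The pointed maps from $A$ to
$BG$ form, up to homotopy, the finite set $\Hom(\Z/p,G)$, so one might
expect $CW_{B\Z/p}BG$ to be a small space. Building on \cite{Flores},
Flores and Scherer showed that this is seldom the case
\cite[Theorem~2.1]{FS}. The purpose of this note is to give a simpler
proof of their theorem. We write $\Omega_1(G)$ for the subgroup
generated by the elements of order $p$.

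\medskip
\noindent{\bf Theorem \ref{dichotomy}.} \emph{Let $G$ be a finite
group. If only finitely many homotopy groups of $CW_{B\Z/p}BG$ are
non-trivial, then $\Omega_1(G)$ is a $p$-group and
$CW_{B\Z/p}BG\simeq B\Omega_1(G)$.}
\medskip

The original proof combines Chach\'olski's fibration, cellularization
in the category of groups, the analysis of the aspherical case in
\cite{Flores}, and Levi's dichotomy for the homotopy groups of
$BG^\wedge_q$ \cite[Theorem~1.1.4]{Levi}. The last of these carries
the weight of the argument. Castellana, Crespo and Scherer \cite{CCS}
later derived it from a theorem of Dwyer and Wilkerson \cite{DW},
which rests on Lannes' theory. Flores and Foote \cite{FF} went on to
determine the cellularization completely, by means of Chach\'olski's
fibration and a classification of strongly closed subgroups. For
fusion systems see \cite{CCG}.

We use none of these results. The idea is to precompose a map out of
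$B\Z/q$ with the projection $B\Z/q^k\to B\Z/q$. For large $k$ this
kills any given map to a simply connected $q$-torsion Postnikov piece,
but it never kills the $K$-theory class of a non-trivial
representation. Each statement takes a few lines to prove, and
together they do the work of Levi's theorem. Both are known: the first
underlies the treatment of formal loop spaces in
\cite[\S3.4]{Lurie}, and the second is a special case of Atiyah's work
\cite{Atiyah}. We have not seen them combined for this purpose. The
part of Chach\'olski's theorem that we need is also proved directly,
by regarding the cellularization as a kind of regular covering.

The second dichotomy \cite[Theorem~2.3]{FS} requires almost no further
work.

\medskip
\noindent{\bf Theorem \ref{step}.} \emph{Let $G$ be a finite group and
$H=\Omega_1(G)$. If only finitely many homotopy groups of
$CW_{B\Z/p}BG$ contain $p$-torsion, then this space is the homotopy
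fiber of the product of completion maps
$$
BH\longrightarrow\prod_{q\neq p}BH^\wedge_q ,
$$
where $q$ runs over the primes other than $p$ dividing $|H|$.}
\medskip

In \cite{FS} this is stated with $G$ in place of $H$, under a standing
assumption, made in Section~1 there, which implies $G=H$. The group
$\Z/p^2$ shows that the distinction matters in general.

Finally we recover the examples of \cite[Theorem~4.9]{FS}. Here we
need Miller's theorem, as Flores and Scherer do. Linking systems and
Dwyer's detection theorem are replaced by the double coset formula and
the $K$-theory lemma just mentioned.

\medskip
\noindent{\bf Theorem \ref{examples}.} \emph{Infinitely many homotopy
groups of $CW_{B\Z/p}BG$ contain $p$-torsion when $p=2$ and
$G=Sz(2^{2k+1})$ with $k\geq1$, and when $p$ is odd and $G=PSL_2(r)$
for a prime power $r\equiv1 \pmod{p^2}$.}

\section{Background}

Spaces are simplicial sets, replaced by Kan complexes when necessary.
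We fix a prime $p$ and put $A=B\Z/p$. A pointed map is an
\emph{$A$-equivalence} if $\map_*(A,-)$ takes it to a weak
equivalence, and a connected space $T$ is \emph{$A$-null} if
$\map_*(A,T)\simeq *$. The \emph{$A$-cellular} spaces form the
smallest class containing $A$ and closed under weak equivalences and
pointed homotopy colimits. The cellularization $CW_AT\to T$ is the
essentially unique $A$-equivalence with $A$-cellular source
\cite[Chapter~2]{Farjoun}. The following properties hold for $W=A$ and
pass to pointed homotopy colimits, so they hold for every $A$-cellular
space $W$.
\begin{itemize}
\item[(C1)] $W$ is connected and $\tilde H_*(W;\Z[1/p])=0$.
\item[(C2)] $\map_*(W,-)$ takes $A$-equivalences to weak equivalences.
\end{itemize}

For a prime $\ell$, let $T_{(\ell)}$ be the usual localization of a
simply connected space or connected $H$-space $T$. It tensors homotopy
and homology groups with $\Z_{(\ell)}$. Call a map an
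\emph{$\ell$-equivalence} if it induces an isomorphism on
$H_*(-;\Z_{(\ell)})$. Obstruction theory gives:
\begin{itemize}
\item[(L)] If $U\to V$ is an $\ell$-equivalence and $T$ is simply
connected, then $[V,T_{(\ell)}]\to[U,T_{(\ell)}]$ is bijective.
\end{itemize}
For simply connected targets we need not distinguish free from pointed
homotopy classes.

Throughout, $G$ is a finite group, $H=\Omega_1(G)$ and $X=CW_ABG$.
Since $\map_*(A,BG)\simeq\Hom(\Z/p,G)=\Hom(\Z/p,H)$, the map
$BH\to BG$ is an $A$-equivalence. Thus $X$ is also the cellularization
of $BH$, and we write $c\colon X\to BH$ for the augmentation.

The next proposition can be read off from Chach\'olski's theorem
\cite[Theorem~20.3]{Chacholski}. The direct proof below imitates the
construction of the group of deck transformations. Compare also the
centrality of the kernel of a cellular cover of groups \cite{FGS}.

\begin{proposition}\label{principal}
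There is a fibration sequence $X\xrightarrow{c}BH\to Y$ in which $Y$
is simply connected, $\Omega Y$ is $A$-null, and $BH\to Y$ induces an
isomorphism on $H_*(-;\Z[1/p])$.
\end{proposition}

\begin{proof}
Make $c$ a Kan fibration, with fiber $F$. As $c$ is an
$A$-equivalence, every map $A\to BH$ lifts to $X$. Hence $\pi_1(c)$ is
onto, $F$ is connected, and $F$ is $A$-null.

Let $M$ be the simplicial monoid of unpointed maps
$\varphi\colon X\to X$ with $c\varphi=c$. Evaluation at the base point
is an $M$-equivariant fibration $M\to F$. Its fiber is the fiber over
$c$ of $\map_*(X,X)\to\map_*(X,BH)$, which is contractible by (C2).
Since $F$ is connected, $M\to F$ is a weak equivalence. In particular
$M$ is connected, hence group-like, and the Borel construction
$F_{hM}\simeq M_{hM}$ is contractible.

The monoid $M$ acts on $X$ over $BH$. Homotopy fibers over a fixed
base commute with homotopy colimits \cite{Puppe}, so the induced map
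$X_{hM}\to BH$ has homotopy fiber $F_{hM}$ and is a weak equivalence.
The Borel fibration $X\to X_{hM}\to BM$ of a group-like monoid
\cite[\S7]{May} is therefore the required sequence, with $Y=BM$ and
$\Omega Y\simeq F$. The last assertion follows from (C1) and the Serre
spectral sequence.
\end{proof}

For each prime $q\neq p$ the map $BH\to Y_{(q)}$ is thus a
$q$-equivalence. By Serre's mod $\mathcal C$ Hurewicz theorem, the
homotopy groups of $Y_{(q)}$ are finite $q$-groups, and they vanish if
$q$ does not divide $|H|$. Likewise $Y$ is rationally acyclic, so its
homotopy groups are torsion, and hence are the direct sums of their
localizations. It follows that
\begin{equation}\label{split}
Y\simeq Y_{(p)}\times\prod_{q\neq p}Y_{(q)}
\qquad\text{and}\qquad
\pi_nX\cong\pi_{n+1}Y\quad(n\geq2),
\end{equation}
the product being over the primes $q\neq p$ that divide $|H|$.

\section{The dichotomy}

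We show in this section that each factor in \eqref{split} is
contractible or has infinitely many non-trivial homotopy groups. We
begin with the two facts about cyclic groups.

\begin{lemma}\label{dies}
Let $q$ be a prime and $T$ a simply connected space whose homotopy
groups are $q$-torsion and almost all zero. For every map
$B\Z/q\to T$ there is a $k$ such that the composite with the
projection, $B\Z/q^k\to B\Z/q\to T$, is null-homotopic.
\end{lemma}

\begin{proof}
For a trivial module $\pi$, the periodic resolution computes
$H^*(\Z/m;\pi)$ from the complex
$\pi\xrightarrow{0}\pi\xrightarrow{m}\pi\xrightarrow{0}\cdots$. On
these complexes, inflation along $\Z/ms\to\Z/m$ is multiplication by
$s^{\lfloor n/2\rfloor}$ in degree $n$. So if $\pi$ is $q$-torsion and
$n\geq2$, every class in $H^n(\Z/q^k;\pi)$ inflates to zero on some
larger cyclic $q$-group.

Suppose that $B\Z/q^k\to T$ lifts to the $(n-1)$-connected cover of
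$T$, as it does for $n=2$. The obstruction to lifting further to the
$n$-connected cover lies in $H^n(\Z/q^k;\pi_nT)$, so it vanishes once
$k$ is increased. After finitely many steps we reach a contractible
cover.
\end{proof}

\begin{lemma}\label{survives}
Let $\ell$ be a prime, $C$ a finite cyclic $\ell$-group and
$\rho\colon C\to U(d)$ a representation. If the induced map
$BC\to BU(d)_{(\ell)}$ is null-homotopic, then $\rho$ is trivial.
\end{lemma}

\begin{proof}
Put $m=|C|$ and let $K$ denote complex $K$-theory localized at $\ell$.
Then $K^0(\CP)=\Z_{(\ell)}[[t]]$, where $1+t$ is the class of the
tautological line bundle $L$. The space $BC$ is the circle bundle of
$L^{\otimes m}$. By the Gysin sequence, the kernel of
$K^0(\CP)\to K^0(BC)$ is generated by $(1+t)^m-1$.

The bundle $L$ restricts on $BC$ to the bundle of a faithful character
$\chi$. Write $\rho=\chi^{a_1}\oplus\dots\oplus\chi^{a_d}$ with
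$a_i\geq0$. By hypothesis the class of $\rho$ in $K^0(BC)$ equals $d$,
so
$$
\sum_{i=1}^d(1+t)^{a_i}-d\ \in\ \bigl((1+t)^m-1\bigr)\,\Z_{(\ell)}[[t]].
$$
Let $\zeta\in\mathbb C$ be a primitive $m$-th root of unity. As $\ell$
divides $(\zeta-1)^m$, we may substitute $t=\zeta-1$ in the
$\ell$-adic completion of $\Z[\zeta]$. This completion contains
$\Z[\zeta]$, so $\sum_i\zeta^{a_i}=d$ as complex numbers. Hence every
$\zeta^{a_i}$ equals $1$, and $\rho$ is trivial.
\end{proof}

The following is the case of Levi's theorem that we need.

\begin{proposition}\label{atq}
If a prime $q\neq p$ divides $|H|$, then $Y_{(q)}$ has infinitely many
non-trivial homotopy groups.
\end{proposition}

\begin{proof}
Choose a subgroup $\Z/q\leq H$ and a faithful representation
$H\to U(d)$. By (L), the map $BH\to BU(d)_{(q)}$ factors through the
$q$-equivalence $BH\to Y_{(q)}$. If $Y_{(q)}$ had only finitely many
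non-trivial homotopy groups, Lemma~\ref{dies} would make
$$
B\Z/q^k\longrightarrow B\Z/q\longrightarrow BH\longrightarrow
Y_{(q)}\longrightarrow BU(d)_{(q)}
$$
null-homotopic for some $k$. But this map is induced by a non-trivial
representation of $\Z/q^k$, which contradicts Lemma~\ref{survives}.
\end{proof}

At the prime $p$ one only has to look at the top homotopy group. This
is the argument of \cite[Proposition~2.2]{FS}, in shortened form.

\begin{proposition}\label{atp}
If $Y_{(p)}$ has only finitely many non-trivial homotopy groups, then
it is contractible.
\end{proposition}

\begin{proof}
Otherwise let $\pi=\pi_nY_{(p)}$, $n\geq2$, be the last non-trivial
one. It is $p$-torsion, and the base point component of
$\Omega^{n-1}Y_{(p)}$ is a $K(\pi,1)$. Therefore
$$
\pi_{n-2}\map_*(A,\Omega Y_{(p)})=[A,K(\pi,1)]_*=\Hom(\Z/p,\pi)\neq0.
$$
This is impossible, as $\Omega Y_{(p)}$ is a retract of the $A$-null
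space $\Omega Y$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $G$ be a finite group. If only finitely many homotopy groups of
$CW_{B\Z/p}BG$ are non-trivial, then $\Omega_1(G)$ is a $p$-group and
$CW_{B\Z/p}BG\simeq B\Omega_1(G)$.
\end{theorem}

\begin{proof}
By \eqref{split}, every factor of $Y$ has only finitely many
non-trivial homotopy groups. Proposition~\ref{atq} shows that $H$ is a
$p$-group, so $Y\simeq Y_{(p)}$. This space is contractible by
Proposition~\ref{atp}, and hence $c\colon X\to BH$ is a weak
equivalence.
\end{proof}

\section{The case without $p$-torsion}

By \eqref{split} and Proposition~\ref{atp} there are two
possibilities. If $Y_{(p)}$ is contractible, no group $\pi_nX$ with
$n\geq2$ contains $p$-torsion. If it is not, infinitely many of them
do. In the first case we can identify $X$.

\begin{theorem}\label{step}
Let $G$ be a finite group and $H=\Omega_1(G)$. If only finitely many
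homotopy groups of $CW_{B\Z/p}BG$ contain $p$-torsion, then this space
is the homotopy fiber of the product of completion maps
$$
BH\longrightarrow\prod_{q\neq p}BH^\wedge_q ,
$$
where $q$ runs over the primes other than $p$ dividing $|H|$.
\end{theorem}

\begin{proof}
Here $Y_{(p)}\simeq *$, so $X$ is the homotopy fiber of
$BH\to\prod_{q\neq p}Y_{(q)}$. Each $Y_{(q)}$ is simply connected with
finite $q$-groups as homotopy groups, and so is $q$-complete
\cite[VI.5]{BK}. The map $BH\to Y_{(q)}$ is a mod $q$ homology
equivalence, and so becomes a weak equivalence after $q$-completion
\cite[I.5.5]{BK}. By naturality of completion, it is equivalent to
$BH\to BH^\wedge_q$.
\end{proof}

\begin{example}\label{dihedral}
Let $p=2$ and let $G=H$ be dihedral of order $2m$, with $m>1$ odd. The
inclusion of a reflection gives a $2$-equivalence $A\to BH$. It lifts
to $X$, so it is null-homotopic in $Y$, and by (L) the map
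$BH\to Y_{(2)}$ is null-homotopic too. Thus $\Omega Y_{(2)}$ is a
direct factor of $X$. This factor is $A$-null, so the projection onto
it is null-homotopic by (C2), and it is contractible. Hence the higher
homotopy groups of $X$ have odd order, and infinitely many are
non-trivial. For $m=3$ this is \cite[Example~2.4]{FS}.
\end{example}

\section{Fusion and $p$-torsion}

To show that $Y_{(p)}$ is not contractible we follow the strategy of
\cite[Section~4]{FS}: we construct an essential map
$BG\to BU(d)_{(p)}$ which is trivial on all subgroups of order $p$. We
use Miller's theorem \cite[Theorem~A]{Miller}, which says in
particular that every connected finite dimensional complex is
$A$-null.

\begin{proposition}\label{TI}
Let $G$ be a finite group generated by elements of order $p$, in which
distinct Sylow $p$-subgroups intersect trivially. If a Sylow
$p$-subgroup $S$ satisfies $\Omega_1(S)\neq S$, then infinitely many
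homotopy groups of $CW_{B\Z/p}BG$ contain $p$-torsion.
\end{proposition}

\begin{proof}
Let $N=N_G(S)$. We first recall why $i\colon BN\to BG$ is a
$p$-equivalence. For $g\notin N$, the $p$-elements of $N\cap gNg^{-1}$
lie in $S\cap gSg^{-1}=1$, so this subgroup has order prime to $p$.
The double coset formula \cite[III.9]{Brown} then shows that the
transfer satisfies $\mathrm{tr}\circ i_*=\mathrm{id}$ on
$H_n(N;\Z_{(p)})$ for $n>0$. On the other hand
$i_*\circ\mathrm{tr}=[G:N]$ is invertible.

Let $\rho\colon N\to U(d)$ be a representation with kernel
$\Omega_1(S)$, such as the regular representation of $N/\Omega_1(S)$,
and put $T=BU(d)_{(p)}$. By (L), the induced map $BN\to T$ extends to
a map $f\colon BG\to T$. Lemma~\ref{survives}, applied to the subgroup
generated by an element of $S\setminus\Omega_1(S)$, shows that $f$ is
essential.

We claim that $fc\colon X\to T$ is null-homotopic (compare
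\cite[Section~2]{CCG}). The space $\Omega T\simeq U(d)_{(p)}$ is a
telescope of power maps of $U(d)$, so it is finite dimensional and
therefore $A$-null. Thus the base point component of $\map_*(A,T)$ is
contractible. Every element of order $p$ in $G$ is conjugate into
$\ker\rho$, so $f$ sends all of $\map_*(A,BG)$ to this component. If
$E$ is the homotopy fiber of $f$, it follows that $E\to BG$ is an
$A$-equivalence. By (C2), $c$ lifts to $E$, and the claim is proved.

If $Y_{(p)}$ were contractible, the fiber $\Omega Y$ of $c$ would be
$\Z_{(p)}$-acyclic and $c$ would be a $p$-equivalence. By (L), $f$
would then be null-homotopic. So $Y_{(p)}$ is not contractible, and we
conclude by Proposition~\ref{atp} and \eqref{split}.
\end{proof}

\begin{theorem}\label{examples}
Infinitely many homotopy groups of $CW_{B\Z/p}BG$ contain $p$-torsion
when $p=2$ and $G=Sz(2^{2k+1})$ with $k\geq1$, and when $p$ is odd and
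$G=PSL_2(r)$ for a prime power $r\equiv1\pmod{p^2}$.
\end{theorem}

\begin{proof}
These groups are simple of order divisible by $p$, hence generated by
elements of order $p$. We check the other hypotheses of
Proposition~\ref{TI}.

In a Suzuki group distinct Sylow $2$-subgroups intersect trivially,
and each is non-abelian with all its involutions central
\cite{Suzuki}, \cite[16.4]{Gorenstein}. So $\Omega_1(S)\neq S$.

In $PSL_2(r)$ the diagonal subgroup is cyclic, and its index is prime
to $p$. Its Sylow $p$-subgroup $S$ is therefore a Sylow subgroup of
$G$, cyclic of order at least $p^2$, and $\Omega_1(S)\neq S$. The
diagonal subgroup is the pointwise stabilizer of $\{0,\infty\}$ in the
projective line, and its non-trivial elements fix no other point. Two
conjugates of $S$ which share a non-trivial element thus lie in the
same conjugate of this cyclic group, and so are equal.
\end{proof}

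The condition $k\geq1$, which is also the range considered in
\cite[Section~4]{FS}, is necessary. The involutions of the solvable
group $Sz(2)$ generate a dihedral group of order $10$, to which
Example~\ref{dihedral} applies.

\begin{thebibliography}{CCG}

\bibitem[At]{Atiyah} M.~F. Atiyah, \emph{Characters and cohomology of
finite groups}, Publ. Math. IH\'ES \textbf{9} (1961), 23--64.

\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits,
completions and localizations}, Lecture Notes in Math. 304, Springer,
1972.

\bibitem[Br]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate
Texts in Math. 87, Springer, 1982.

\bibitem[CCG]{CCG} G.~Carri\'on Santiago, N.~Castellana and
A.~Gavira-Romero, \emph{Cellular approximations of fusion systems},
arXiv:1603.05050.

\bibitem[CCS]{CCS} N.~Castellana, J.~A. Crespo and J.~Scherer,
\emph{On the homotopy groups of $p$-completed classifying spaces},
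arXiv:math/0507139.

\bibitem[Ch]{Chacholski} W.~Chach\'olski, \emph{On the functors $CW_A$
and $P_A$}, Duke Math. J. \textbf{84} (1996), 599--631.

\bibitem[DF]{Farjoun} E.~Dror Farjoun, \emph{Cellular spaces, null
spaces and homotopy localization}, Lecture Notes in Math. 1622,
Springer, 1996.

\bibitem[DW]{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{Spaces of null
homotopic maps}, Ast\'erisque \textbf{191} (1990), 97--108.

\bibitem[FGS]{FGS} E.~Dror Farjoun, R.~G\"obel and Y.~Segev,
\emph{Cellular covers of groups}, J. Pure Appl. Algebra \textbf{208}
(2007), 61--76.

\bibitem[Fl]{Flores} R.~J. Flores, \emph{Nullification and
cellularization of classifying spaces of finite groups}, Trans. Amer.
Math. Soc. \textbf{359} (2007), 1791--1816.

\bibitem[FF]{FF} R.~J. Flores and R.~M. Foote, \emph{The cellular
structure of the classifying spaces of finite groups}, Israel J. Math.
\textbf{184} (2011), 129--156; arXiv:0809.4116.

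\bibitem[FS]{FS} R.~J. Flores and J.~Scherer, \emph{Cellularization of
classifying spaces and fusion properties of finite groups},
arXiv:math/0501442. Numbering refers to the version of January 2005.

\bibitem[Go]{Gorenstein} D.~Gorenstein, \emph{Finite groups}, second
edition, Chelsea, 1980.

\bibitem[Le]{Levi} R.~Levi, \emph{On finite groups and homotopy
theory}, Mem. Amer. Math. Soc., no.~567, 1995.

\bibitem[Lu]{Lurie} J.~Lurie, \emph{Elliptic cohomology III: tempered
cohomology}, preprint, 2019.

\bibitem[Ma]{May} J.~P. May, \emph{Classifying spaces and fibrations},
Mem. Amer. Math. Soc., no.~155, 1975.

\bibitem[Mi]{Miller} H.~Miller, \emph{The Sullivan conjecture on maps
from classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87;
correction, \textbf{121} (1985), 605--609.

\bibitem[Pu]{Puppe} V.~Puppe, \emph{A remark on ``homotopy
fibrations''}, Manuscripta Math. \textbf{12} (1974), 113--120.

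\bibitem[Su]{Suzuki} M.~Suzuki, \emph{On a class of doubly transitive
groups}, Ann. of Math. \textbf{75} (1962), 105--145.

\end{thebibliography}

\end{document}
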